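\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Collision of Porous Medium Fronts]{On the Collision of Porous Medium Fronts: Gradient Blow-up and a Doubly Exponential Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the porous medium equation $u_t=\Delta u^m$, $m>1$, just after two smooth fronts have touched. In every dimension $d\ge2$, a non-degenerate collision destroys the Lipschitz bound on the pressure: at time $t$ after contact, its gradient is at least of order $t^{-1/2}$. For symmetric collisions in the plane we determine the inner scale of the singularity. If the fronts have speed $v$ and radius of curvature $R$, the radius $\rho(t)$ of the largest empty disc touching the edge of the neck satisfies
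\[
\log\log\frac1{\rho(t)}\sim\frac{\pi}{m-1}\sqrt{\frac{R}{2vt}}\qquad\text{as }t\downarrow0 .
\]
\end{abstract}
\maketitle

\section{Introduction}
A gas in a porous medium, a viscous layer spreading under gravity, and a cell population driven by its own pressure all occupy regions with a sharp edge. Their simplest common model is
\begin{equation}\label{eq:u}
u_t=\Delta u^m,\qquad u\ge0,\quad m>1 .
\end{equation}
With $\gamma=m-1$, the pressure $p=\frac m\gamma u^{\gamma}$ satisfies
\begin{equation}\label{eq:p}
p_t=\gamma p\Delta p+|\nabla p|^2
\end{equation}
in the \emph{wet set} $\{p>0\}$. We call its complement the \emph{dry set}.

The two basic ways in which the wet set changes topology are the filling of a hole and the merging of two components. This paper concerns the second. When two curved fronts touch, a neck forms between them, and the dry gap beside it looks like a thin wedge. Does the velocity $-\nabla p$ stay bounded, as it does in one dimension? If the wedge is rounded at its tip, on what scale does this happen? We answer the first question for all non-degenerate collisions, and the second for symmetric collisions in the plane.

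\subsection{Historical Notes -- Focusing and the Loss of Regularity}
In one dimension the pressure is Lipschitz continuous in space at positive times \cite{Ar69}. The interaction of two identical gas regions was studied by Lacey and V\'azquez \cite{LV}, and Aronson \cite{Ar08} computed the approach to a one-dimensional collision explicitly.

In higher dimensions solutions are H\"older continuous \cite{CF}. Caffarelli, V\'azquez and Wolanski \cite{CVW} proved Lipschitz regularity for large times, and $C^{1,\alpha}$ regularity of non-degenerate interfaces followed in \cite{CW}. The restriction to large times is necessary, because the pressure gradient blows up in the hole-filling solutions of Aronson and Graveleau \cite{AG}. Elongated holes were investigated numerically and by formal asymptotics in \cite{AABL}. We refer to \cite{V} for the general theory.

\subsection{Contemporary Advances -- Flatness, Cones and Coalescence}
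Kienzler, Koch and V\'azquez \cite{KKV} showed that flat fronts are smooth. They conjectured that, outside the initial support, monotonicity in a cone of directions suffices. Liu, Wang and Zhou \cite{LWZ} recently proved this conjecture, which excludes moving corners under a cone condition. These results do not identify the scale at which a thin wedge becomes flat. For the Hele-Shaw flow, Collins, Kim and Munoz \cite{CKM} obtained rates and shapes at the singular points that are not collisions.

For drops merging under surface tension, the size of the tip is a classical subject of matched asymptotics, \emph{cf.} the review \cite{ESS}. For viscous drops it is a power of the width of the neck \cite{ELS}. Recent analyses of this kind treat Hele-Shaw cells \cite{NBFE} and mean curvature flow \cite{Nev}. We know of no corresponding law for Eq.~\eqref{eq:u}.

\subsection{Our Contribution}
\begin{itemize}
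\setlength\itemsep{0.5em}
\item We show that the pressure gradient blows up at every non-degenerate collision in dimension $d\ge2$. Thus no hole is needed to lose Lipschitz regularity: two Barenblatt solutions suffice.
\item For symmetric collisions in the plane we prove that the radius of the tip is \emph{doubly exponentially} small in the inverse angle of the wedge, and we find the constant in the exponent.
\end{itemize}

The following heuristic, which is not used in the proofs, explains the constant. Consider a dry wedge of half-angle $1/K$ about the positive $X$-axis, in a frame moving with its tip at unit speed. The pressure is close to $|y|/K$. Derivatives of the potential $U=\int u^m\,dt$ are then approximately annihilated by $\frac{\gamma|y|}{K}\Delta+\partial_X$. In the upper half-plane this operator annihilates $e^{K\theta/\gamma}$, where $\theta$ is the polar angle. The two fronts interact only behind the tip, at $\theta=\pi$, so their influence on each other at $\theta=0$ is of size $e^{-\pi K/\gamma}$. The wedge therefore needs about $e^{\pi K/\gamma}$ \emph{dyadic scales} to open. We make this rigorous by combining the Aronson--B\'enilan estimate \cite{AB} with barriers for the linearised equation of $U$.

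\subsection{Problem Setting and Main Results}
We write $\zeta=(x,y)\in\R^{d-1}\times\R$, with $d\ge2$. Let $u$ be the weak solution of Eq.~\eqref{eq:u} in $\R^d\times(-T_0,\infty)$ with bounded, compactly supported, non-negative data. The collision occurs at $\zeta=0$, $t=0$. We assume that there are $C^2$ functions $P^\pm(\zeta,t)$ such that, near the origin,
\begin{equation}\label{A1}\tag{A1}
p=(P^+)_++(P^-)_+\quad\text{and}\quad (P^+)_+(P^-)_+=0\qquad\text{for }t\le0 .
\end{equation}
We also assume that the contact is non-degenerate, \emph{i.e.}, at the origin,
\begin{equation}\label{A2}\tag{A2}
P^\pm=0,\qquad \nabla P^\pm=\pm v_\pm e_d,\qquad D_x^2P^\pm=-v_\pm A_\pm ,
\end{equation}
where $v_\pm>0$ and $A:=A_++A_-$ is positive definite. Here $v_\pm$ are the speeds of the fronts and $A_\pm$ their curvature matrices. These assumptions concern only the solution before contact. They hold, for instance, when two Barenblatt solutions with initially disjoint supports first touch.

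\begin{theorem}[Blow-up of the pressure gradient]\label{thm:grad}
Assume \eqref{A1} and \eqref{A2}. There are a ball $B$ centred at the origin and $c>0$ with the following property. For all small $t>0$, the free boundary $\partial\{p(\cdot,t)>0\}$ is smooth in $B$, the pressure is smooth up to it, and
\[
\sup_B|\nabla p(\cdot,t)|\ge c\,t^{-1/2}.
\]
\end{theorem}

For the second theorem we assume in addition that
\begin{equation}\label{A3}\tag{A3}
d=2,\qquad u(x,-y,t)=u(x,y,t),\qquad v_\pm=v,\qquad A_\pm=1/R .
\end{equation}
This also describes a single front hitting an impermeable wall, and we call $\{y=0\}$ the \emph{wall}.

\begin{theorem}[Doubly exponential law]\label{thm:main}
Assume \eqref{A1}--\eqref{A3}. For small $t>0$, the wet part of the wall near the origin is an interval. Let $(\ell(t),0)$ be its right endpoint, and let $\rho(t)$ be the radius of the largest open disc that is dry at time $t$ and has $(\ell(t),0)$ on its boundary. As $t\downarrow0$,
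\[
\ell(t)\sim\sqrt{2Rvt},\qquad |\nabla p(\ell(t),0,t)|\sim\sqrt{\frac{Rv}{2t}},\qquad
\log\log\frac1{\rho(t)}\sim\frac{\pi}{m-1}\sqrt{\frac{R}{2vt}},
\]
where the gradient is taken from the wet side.
\end{theorem}

We do not determine the tip scale without \eqref{A3}.

Section~\ref{sec:apriori} introduces the potential and its basic estimates. Section~\ref{sec:cone} gives a quantitative regularity criterion. In Section~\ref{sec:neck} we describe the neck and prove Theorem~\ref{thm:grad}. Sections~\ref{sec:persist} and~\ref{sec:open} contain the upper and lower bounds on $\rho$, respectively.

\section{A Priori Estimates}\label{sec:apriori}
We use the following standard facts, \emph{cf.} \cite{V}. Solutions obey the comparison principle and are smooth in the wet set. Bounded local solutions satisfy interior H\"older estimates depending only on their bound. Finally, the Aronson--B\'enilan estimate states that $\Delta p\ge-d/((d\gamma+2)(t+T_0))$. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

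By Eq.~\eqref{eq:p}, $P^\pm_t(0,0)=v_\pm^2>0$. Hence some ball $B_0$ centred at the origin is dry at a time $t_1\in(-T_0,0)$. We work in $B_0\times\{t\le1\}$, and set $u=0$ there for $t\le t_1$. Define
\[
U(\zeta,t)=\int_{-\infty}^t u^m(\zeta,t')\,dt',\qquad n=\frac m\gamma>1,\qquad
\Pi(s)=\Big(\frac sn\Big)^n,\qquad \Pi_1(s)=\frac{s\,\Pi(s)}{n+1}.
\]
Then
\[
U_t=u^m=\Pi(p),\qquad \Delta U=u=\Pi'(p).
\]
By Schauder theory, $\nabla U$ and $D^2U$ are continuous. Both vanish on the dry set, since there $U$ attains its minimum $0$ and $\Delta U=0$. For the operator $\cH=\partial_t-\gamma p\Delta$ and any constant vector $e$, differentiation of $U_t=(\Delta U)^m$ gives
\begin{equation}\label{eq:H}
\cH U_t=0,\qquad \cH\,\partial_eU=0,\qquad \cH\,\partial_{ee}U\ge0,\qquad \cH U=-\gamma U_t
\end{equation}
in the wet set.

We call a continuous function $\varphi$ \emph{admissible} if $\varphi\le0$ on the dry set, and $\varphi$ is smooth with $\cH\varphi\le0$ wherever $\varphi>0$. All our domains are initially dry. An admissible function that is non-positive on the lateral boundary is therefore non-positive, as one sees at a positive maximum of $e^{-t}\varphi$. This maximum principle requires no regularity of the free boundary.

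\begin{lemma}[A priori estimates]\label{lem:basic}
There is an arrival time $\tau(\zeta)$ such that the wet set is $\{t>\tau(\zeta)\}$. Moreover:
\begin{enumerate}
\item[(i)] $U\le C(t-\tau)_+U_t$ and $|\nabla U|^2\le CUu$;
\item[(ii)] $p(\zeta,t)\le C\big(p(\zeta',t')+|\zeta-\zeta'|^2/(t'-t)\big)$ for $t<t'$;
\item[(iii)] if $B_r(\zeta_0)$ is dry at time $t_0$, and $p\le cr^2/T$ in $B_r(\zeta_0)\times[t_0,t_0+T]$, then $\tau(\zeta_0)\ge t_0+T$.
\end{enumerate}
These statements keep their constants under the scalings $p\mapsto TL^{-2}p(\zeta_0+L\zeta,t_0+Tt)$.
\end{lemma}

\begin{proof}
The Aronson--B\'enilan estimate gives $p_t\ge|\nabla p|^2-Cp$ in the wet set. Thus $e^{Ct}p$ is non-decreasing in time, which yields $\tau$ and the first bound in (i). Integration along a segment in space-time gives (ii). Since $\nabla U=\int_\tau^tu\nabla p$ and $u^{2-m}p_t=mu_t$, the Cauchy--Schwarz inequality gives
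\[
|\nabla U|^2\le U\int_\tau^tu^{2-m}(p_t+Cp)\,dt'\le CUu .
\]
Finally, for $\alpha,\beta\ge0$ the function
\begin{equation}\label{eq:super}
\frac{\alpha+\beta|\zeta-\zeta_0|^2}{1-(2d\gamma+4)\beta(t-t_0)}
\end{equation}
is a supersolution of Eq.~\eqref{eq:p} while the denominator is positive. Taking $\alpha=0$ and $\beta=c/T$ proves (iii).
\end{proof}

We shall often use that $\partial_eU\le bU_t$ makes $U(\zeta+se,t-sb)$ non-increasing in $s$. Bounds on $\nabla U/U_t$ therefore give the same bounds on $-\nabla\tau$.

The next lemma converts an additive error into a multiple of $U_t$. It is a porous medium version of Caffarelli's barrier argument for the Stefan problem \cite{Caf}.

\begin{lemma}[Conversion of errors]\label{lem:conv}
Let $B_r(\zeta_0)$ be dry at time $t_0-D$. If $\varphi$ is admissible in $\overline{B_r(\zeta_0)}\times\{t\le t_0\}$, then
\[
\varphi(\zeta_0,t_0)\le C\,(D/r^2)^n\,(\sup\varphi_+)\,U_t(\zeta_0,t_0).
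\]
\end{lemma}

\begin{proof}
For a suitable $c=c(d,m)$, the function $G=c|\zeta-\zeta_0|^{2n}(t_0+D-t)^{-1/\gamma}$ solves $G_t=(\Delta G)^m$. Set $W=G+\gamma(t-t_0+D)U_t$. By Young's inequality,
\[
\cH W=(\Delta G)^m-mu^{m-1}\Delta G+(m-1)u^m\ge0 .
\]
On the lateral boundary, $W\ge cr^{2n}(2D)^{-1/\gamma}$ for $t\ge t_0-D$. The maximum principle gives $\varphi\le Cr^{-2n}D^{1/\gamma}(\sup\varphi_+)W$. At $(\zeta_0,t_0)$ we have $W=\gamma DU_t$, and $1+1/\gamma=n$.
\end{proof}

Applying the lemma with a fixed radius to $\pm\partial_eU$ and $-\partial_{ee}U$, we obtain the following.

\begin{corollary}\label{cor:semi}
Near the origin, $|\nabla U|\le CU_t$ and $D^2U\ge-CU_t\,I$. In particular, $\tau$ is Lipschitz continuous there.
\end{corollary}

\section{Stronger Bounds under a Cone Condition}\label{sec:cone}
In this section $p$ is any translated and rescaled copy of our solution, and $Q_r=B_r\times(-\infty,0]$. The planar wave of speed $1/M$ satisfies $|\nabla U|=MU_t$ and $U=M^2\Pi_1(p)$. The first lemma compares $p$ with this wave, in the spirit of Modica's estimate \cite{Mod}.

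\begin{lemma}[Sharp non-degeneracy]\label{lem:nondeg}
For $\eps\in(0,1/4]$ there is $\Lambda$, independent of $M$ and $r$, with the following property. Suppose that $U(0,0)=0$ and $|\nabla U|\le(1+\eps)MU_t$ in $Q_{\Lambda r}$. Define $Z\ge0$ by $U=M^2\Pi_1(Z)$. Then $p\ge(1-2\eps)Z$ in $Q_r$.
\end{lemma}

\begin{proof}
Write $\Pi(Z)=f(U)$. Then $f$ is a multiple of $U^{n/(n+1)}$, and $f''=-f'/(M^2Z\Pi(Z))$. Choose a logarithmic cut-off $\chi(\zeta)$ supported in $B_{\Lambda r}$, with $0\le\chi\le(1-2\eps)^n$, equality on the right in $B_r$, and
\[
|\zeta||\nabla\chi|+|\zeta|^2|\Delta\chi|\le C/\log\Lambda .
\]
It suffices to show that $\varphi=\chi f(U)-U_t$ is admissible.

Where $\varphi>0$ we have $(p/Z)^n<\chi$. By Eq.~\eqref{eq:H},
\[
\cH f(U)\le-\gamma U_tf'\big[1-(1+\eps)^2(p/Z)^{n+1}\big]\le-\eps\gamma U_tf' .
\]
Since $\tau\ge-2M|\zeta|$, Lemma~\ref{lem:basic}(i) gives $U\le CM|\zeta|U_t\le CM|\zeta|\chi\Pi(Z)$. Hence $p\le Z\le C\chi|\zeta|/M$ and $f\le CM|\zeta|U_tf'$. Therefore
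\[
\cH\varphi=\chi\cH f(U)-\gamma p\big(f\Delta\chi+2f'\nabla\chi\cdot\nabla U\big)
\le\chi U_tf'\Big(-\eps\gamma+\frac C{\log\Lambda}\Big),
\]
which is non-positive for large $\Lambda$.
\end{proof}

We need one theorem on free boundary regularity.

\begin{theorem}[{Kienzler, Koch, V\'azquez \cite[Theorem 1]{KKV}}]\label{thm:KKV}
There is $\delta_0=\delta_0(d,m)>0$ with the following property. If the pressure of a continuous weak solution satisfies
\[
(t+y-\delta_0)_+\le p\le(t+y+\delta_0)_+\qquad\text{in }B_1\times(-1,0],
\]
then in $B_{1/2}\times(-1/2,0]$ the free boundary is a smooth graph in the direction $e_d$ and $p$ is smooth up to it. The bounds on each derivative depend only on $d$ and $m$.
\end{theorem}

The next criterion is close to the main theorem of \cite{LWZ}. We need a cone condition on $U$ rather than on $p$, together with a uniform radius, so we give a proof. Its oscillation argument follows the scheme of \cite{CW}.

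\begin{lemma}[Regular points]\label{lem:reg}
Let $0\in\partial\{p(\cdot,0)>0\}$, let $M\ge1$, and let $e$ be a unit vector. Suppose that
\[
|\nabla U|\le MU_t\ \text{ and }\ \partial_eU\le-U_t/M\ \text{ in }Q_1,\qquad p\le Mr\ \text{ in }Q_r\ \text{ for }r\le1 .
\]
Then $-\nabla U/U_t$ has a limit $\xi\ne0$ at the origin, taken in the wet part of $Q_1$. At time $0$ the free boundary is smooth near the origin, $p$ is smooth up to it, and $\nabla p(0,0)=-\xi/|\xi|^2$. Moreover, a dry ball of radius $r_*$ touches the origin, where $r_*>0$ depends only on $M,d,m$ and the constants of Lemma~\ref{lem:basic}.
\end{lemma}

\begin{proof}
Put $k=M(4M+1)$. The hypotheses are invariant under $p\mapsto r^{-1}p(r\zeta,rt)$, so we may suppose that they hold in $Q_{2k}$. Let $\beta_-<\beta_+$ be bounds for a component $\partial_iU/U_t$ in the wet part of $Q_{2k}$. The functions
\[
\frac{\beta_+U_t-\partial_iU}{\beta_+-\beta_-},\qquad\frac{\partial_iU-\beta_-U_t}{\beta_+-\beta_-}
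\]
are non-negative solutions of $\cH h=0$ with sum $U_t$. Let $h$ be one of them with $h\ge U_t/2$ at the point $P_*=(-ke,-2M-1)$.

Fix $\omega>0$, and let $P\in Q_2$ be a point with $U_t\ge\omega$. Its time is at least $-2M$, and $U(P)\ge c(\omega)$ by H\"older continuity. Along the segment from $P$ to $P_*$, the derivative of $U$ is at least $(k/M-2M-(2M+1))U_t=0$. Hence $U\ge c(\omega)$ in a tube of uniform width around this segment. By Lemma~\ref{lem:basic}(i), $\cH$ is uniformly parabolic in that tube. A chain of parabolic Harnack inequalities \cite{KS} gives $h(P)\ge\eta U_t(P)$, with $\eta=\eta(\omega)>0$.

It follows that $\eta U_t-h\le\eta\omega$ throughout $Q_2$. Lemma~\ref{lem:conv} gives $\eta U_t-h\le C\eta\omega U_t$ in $Q_1$. Choosing $C\omega\le1/2$, we obtain $h\ge\eta U_t/2$ there. Thus the oscillation of $\partial_iU/U_t$ decreases by a fixed factor. Iterating, we find $\alpha>0$ and $\xi$, with $1/M\le|\xi|\le M$, such that in the original variables
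\[
|\nabla U+\xi U_t|\le Cr^\alpha U_t\qquad\text{in }Q_r .
\]

Consider the rescalings $r^{-1}p(r\zeta,rt)$ as $r\to0$. For $t\le0$, their free boundaries converge locally uniformly to $\{t=\xi\cdot\zeta\}$. Lemma~\ref{lem:nondeg} gives $p\ge Z/2$, hence $Z_t=(p/Z)^n/M^2\ge c$ and $p\ge c(t-\tau)_+$. Any limit is therefore a function of $t-\xi\cdot\zeta$ which is positive exactly where $t>\xi\cdot\zeta$. For such a function, $\Delta U=u$ reads $|\xi|^2\partial_t\Pi(p)=\Pi'(p)$. The limit is thus $(t-\xi\cdot\zeta)_+/|\xi|^2$.

The same compactness argument applies to sequences of solutions with the same constants. Hence, after a rotation and a scaling, Theorem~\ref{thm:KKV} applies at a radius depending only on these constants. All assertions follow.
\end{proof}

\section{The Neck and the Pressure Gradient}\label{sec:neck}
We return to the original variables. By Taylor's formula, the dry set at $t=0$ is locally the gap between the graphs $y=\pm\frac12A_\pm x\cdot x+o(|x|^2)$. Also, $p(x,y,0)\ge c|y|$ if $|y|\ge C|x|^2$, and wet points with $t\le0$ satisfy $p+|t|\le C(|y|+|x|^2)$. We claim that, near the origin,
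\begin{equation}\label{eq:rough}
p\le C(|y|+|x|^2+t_+),\qquad c|x|^2\le\bar\tau(x):=\max_y\tau(x,y)\le C|x|^2,
\end{equation}
where the maximum is over a fixed small interval.

Indeed, for $\zeta_0$ near the origin, all $\zeta\in\R^d$ and all $\sigma>0$,
\[
p(\zeta,0)\le p(\zeta_0,0)+C\sigma+C|\zeta-\zeta_0|^2/\sigma .
\]
Comparison with \eqref{eq:super}, with $\sigma$ a large multiple of $t$, gives $p(\zeta_0,t)\le2p(\zeta_0,0)+Ct$. This is the first bound. The lower bound on $\bar\tau$ follows from Lemma~\ref{lem:basic}(iii) in a ball of radius $c|x|^2$ inside the gap. The upper bound follows from Lemma~\ref{lem:basic}(ii), taking $((x,C|x|^2),0)$ as the earlier point.

\subsection{Propagating the Information before Contact}
Fix a small $x_0\ne0$, and set
\[
s=|x_0|,\qquad L=s^{5/4},\qquad T=s^{3/2},\qquad r_s=s^{1/16}L .
\]
In this section, $o(\cdot)$ refers to $s\to0$.

\begin{lemma}[Localisation]\label{lem:loc}
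Let $\zeta_0\in\{|x|\le3s,\ |y|\le3L\}$ and $t_0\le T$. Let $\varphi\le C$ be admissible in $\overline{B_{r_s}(\zeta_0)}\times\{t\le t_0\}$, with $\varphi\le0$ for $t\le0$. If $s$ is small, then $\varphi\le s^2U_t$ at $(\zeta_0,t_0)$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:rough}, $\gamma p\le C_1L$ in this cylinder. With $\sigma=\sqrt{C_1LT}$, the function
\[
e^{t/T}\sum_i\cosh\big((\zeta-\zeta_0)_i/\sigma\big)
\]
is a supersolution for $\cH$. Since $r_s/\sigma\ge cs^{-1/16}$, comparison gives $\varphi\le C\exp(-cs^{-1/16})$ in $B_{r_s/(2\sqrt d)}(\zeta_0)$. Lemma~\ref{lem:conv} loses only a power of $s$, and the claim follows.
\end{proof}

For a unit vector $e'\in\R^{d-1}$, set
\[
e=\Big(e',\ \frac{(v_-A_+-v_+A_-)x_0\cdot e'}{v_++v_-}\Big),\qquad b=\frac{Ax_0\cdot e'}{v_++v_-}.
\]
By \eqref{A2}, both functions $P^\pm$ satisfy $\partial_eP^\pm+bP^\pm_t=o(s)P^\pm_t$ at points with $|x-x_0|+|y|+|t|\le CL$. For $t\le0$, multiply by $u$ and integrate in time from $\tau$. This gives $\partial_eU+bU_t=o(s)U_t$. Lemma~\ref{lem:loc} then yields
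\begin{equation}\label{eq:cone}
|\partial_eU+bU_t|\le o(s)U_t\qquad\text{for }|x-x_0|\le3L,\ |y|\le3L,\ t\le T .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:grad}]
Let $\zeta_0=(x_0,y_0)$ be near the origin, with $\tau(\zeta_0)=t>0$. Then $x_0\ne0$ and $|y_0|+t\le Cs^2$. Use Eq.~\eqref{eq:cone} with $e'=Ax_0/|Ax_0|$, so that $b\ge cs$. It shows that $\tau$ is strictly increasing along $e$. Hence the free boundary at time $t$ is locally $\{\tau=t\}$, and the interior of the dry set is $\{\tau>t\}$.

For small $r$, the point $(\zeta_0+re,t+csr)$ is dry. By Lemma~\ref{lem:basic}(ii), $p\le Cr/s$ in $B_r(\zeta_0)$ up to time $t$. Together with Corollary~\ref{cor:semi}, this verifies the hypotheses of Lemma~\ref{lem:reg} at $(\zeta_0,t)$, after a rescaling and with $M$ depending on $s$. Smoothness follows.

Now let $t>0$ be small. By continuity and Eq.~\eqref{eq:rough}, there is $x_0$ with $\bar\tau(x_0)=t$ and $s\le C\sqrt t$. Choose $y_0$ with $\tau(x_0,y_0)=t$. Locally, the vertical line through this point does not meet the interior of the dry set, so it is tangent to the free boundary. Hence the vector $\xi$ of Lemma~\ref{lem:reg} has $\xi_d=0$. Eq.~\eqref{eq:cone}, used for all $e'$, gives $|\xi|\le Cs$. Therefore $|\nabla p|=1/|\xi|\ge ct^{-1/2}$ at this point.
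\end{proof}

\subsection{The Symmetric Neck}
From now on we assume \eqref{A3}. Eq.~\eqref{eq:cone} gives $\partial_x\tau(x,0)=(1+o(1))x/(Rv)$ almost everywhere. Hence the wet part of the wall is an interval, and
\begin{equation}\label{eq:ell}
\tau(x,0)\sim\frac{x^2}{2Rv},\qquad \ell(t)\sim\sqrt{2Rvt}.
\end{equation}
Fix a small $t_0>0$, and take $x_0=s=\ell(t_0)$. Set $K=R/s$ and $V=vK$, and replace $p$ by
\begin{equation}\label{eq:resc}
\frac1{LV}\,p\Big((s,0)+L\zeta,\ t_0+\frac LVt\Big).
\end{equation}
The tip is now at the origin at time $0$. We denote its rescaled radius by $\tilde\rho=\rho(t_0)/L$.

\begin{lemma}[The rescaled wedge]\label{lem:wedge}
There are a constant $C_0$ and numbers $\delta=\delta(K)\to0$, as $K\to\infty$, such that the rescaled solution satisfies, for $|x|\le2$, $0\le y\le2$, $t\le1$,
\begin{gather}
|U_x+U_t|\le\delta U_t,\qquad 0\le U_y\le(1+\delta)KU_t,\label{N1}\\
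U_{yy}\le(1+\delta)u,\qquad p\le C_0(y+\delta)/K.\label{N2}
\end{gather}
At points whose distance from the wet part of the wall, at the same time, exceeds $\delta$, it also satisfies
\begin{equation}\label{N3}
U_y\ge(1-\delta)KU_t .
\end{equation}
\end{lemma}

\begin{proof}
We argue in the original variables, noting that the rescaling multiplies $\nabla U/U_t$ by $V$. The rescaled region corresponds to times at most $2t_0<T$. The bound on $U_x$ is Eq.~\eqref{eq:cone}, and the bound on $p$ follows from Eq.~\eqref{eq:rough}. By Corollary~\ref{cor:semi}, $U_{yy}=u-U_{xx}\le u+Cu^m=(1+o(1))u$.

For $t\le0$, integration in time gives $\operatorname{sign}(y)U_y=(1/v+o(1))U_t$. Lemma~\ref{lem:loc}, applied to $U_y-(1/v+o(1))U_t$, gives the upper bound on $U_y$. The function $(1/v-o(1))U_t-\operatorname{sign}(y)U_y$ is admissible in any cylinder in which the wall is dry. Lemma~\ref{lem:loc} therefore gives $U_y\ge(1/v-o(1))U_t$ at all points with $|x|\le3s$ and $0\le y\le3L$ whose distance from the wet wall exceeds $r_s$. This proves \eqref{N3}, if we take $\delta\ge s^{1/16}$.

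By Eq.~\eqref{eq:ell}, the last estimate applies, for $t\le2t_0$, on the top and on the vertical sides of the rectangle $\{|x|\le2s,\ 0\le y\le2L\}$. On its bottom, $U_y=0$. The maximum principle gives $U_y\ge0$ in the rectangle.
\end{proof}

Integrating \eqref{N1}, we obtain
\begin{equation}\label{eq:tau}
x-\delta|x|-2K|y|\le\tau(x,y)\le x+\delta|x| .
\end{equation}
In particular, $((2r,0),r)$ is dry for $r\le1$. Lemma~\ref{lem:basic}(ii) then gives
\begin{equation}\label{eq:lin}
p\le Cr\qquad\text{in }Q_r,\quad r\le1 .
\end{equation}

\section{Persistence of the Wedge}\label{sec:persist}
We show that the pressure keeps its small slope $1/K$ down to a doubly exponentially small distance from the tip. The barrier for $\cH$ requires an upper bound on the coefficient $p$, and it returns a slightly better one.

\begin{lemma}[Upper bound on the tip radius]\label{lem:upper}
Let $0<\eps<1/100$, and define $\varrho$ by
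\[
\log\log(1/\varrho)=(\pi-2\eps)(1-6\eps)K/\gamma .
\]
If $K$ is large, then $\tilde\rho\le\varrho$.
\end{lemma}

\begin{proof}
Constants may depend on $\eps$, and $o(1)$ refers to $K\to\infty$. Choose $E\ge8$ so large that
\begin{equation}\label{eq:E}
E/2\ge\max\{3+4E_1,\ 3C_0\},\qquad\text{where }E_1=(2nE^{n-1})^{1/n},
\end{equation}
and put $\sigma=\eps^2/E$. Set
\[
X=x-(1-\eps)t-\varrho,\qquad X_-=\max(-X,0),\qquad (X,y)=r(\cos\theta,\sin\theta).
\]
We shall prove that
\begin{equation}\label{eq:boot}
p\le\bar p:=\frac{(1+3\eps)y+E\sigma X_-}{K}\qquad\text{in }\mathcal D=\{|x|\le1,\ 0\le y\le1,\ t\le\varrho\}.
\end{equation}

\emph{Step 1. Geometry.} By Eq.~\eqref{eq:tau}, wet points of $\mathcal D$ satisfy $t\ge-3K$ and
\begin{equation}\label{eq:wet}
2Ky\ge X-\delta|X|+\varrho/2 .
\end{equation}
Hence $\varrho/(8K)\le r\le4K$ at these points. Let
\[
\Gamma=\mathcal D\cap\{y\ge\sigma X_-\}=\mathcal D\cap\{\theta\le\theta_1\},\qquad\theta_1=\pi-\arctan\sigma .
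\]
Wet points of $\Gamma$ satisfy $\varsigma:=K\sin\theta\ge1/5$.

Suppose that a point of $\mathcal D$ with $|x|=1$ or $y=1$ lies within distance $\delta$ of the wet wall. Then $x=-1$, $y\le\delta$ and $t\ge-1-3\delta$, so that $X\le-\eps/2$. Consequently, \eqref{N3} holds on the part of $\Gamma$ where $|x|=1$ or $y=1$. It also holds on the whole side $x=-1$ at times when $X>-\eps/2$ there.

The bound \eqref{eq:boot} is trivial for $t\le-3K$. In Steps 2--4 we assume it up to some time $t_*\le\varrho$, and improve it up to that time.

\emph{Step 2. A lower bound on $U_y$.} Put $w=Kp/y$. By assumption, $w\le E+2$ in $\Gamma$, and $w\le1+4\eps$ where $\theta\le\pi-\eps$. Choose a smooth concave function $S$ with $S(0)=0$ and
\[
S'=\frac{1-6\eps}{\gamma}\ \text{ on }[0,\pi-2\eps],\qquad S'=\frac1{2\gamma(E+2)}\ \text{ on }[\pi-\eps,\pi].
\]
Then $1-\eps-\gamma wS'\ge\eps$ in $\Gamma$. Define
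\[
\Psi=\mu K\,\Pi(y/K)\,e^{KS(\theta)},\qquad\mu=(E+2)^ne^{-KS(\theta_1)} .
\]
Since $\theta_t=(1-\eps)\sin\theta/r$, we find in the wet part of $\Gamma$ that
\begin{equation}\label{eq:Psi}
\begin{split}
\frac{r\,\cH\Psi}{\Psi}
&=\varsigma S'(1-\eps-\gamma wS')-\gamma w\Big[\frac{n(n-1)}{\varsigma}+2nS'\cos\theta+S''\sin\theta\Big]\\
&\ge c\varsigma-Cw .
\end{split}
\end{equation}

The right-hand side may be negative near the free boundary. To compensate, set
\[
N=r+16m^2p,\qquad g=C_1\mu\log(K^2/N),
\]
with $C_1$ to be chosen independently of $K$. In the wet part of $\Gamma$ we have $r\le N\le2r$. We also have $0\le g\le\eps$, because $\log(1/\varrho)=e^{KS(\pi-2\eps)}$ and $S(\pi-2\eps)<S(\theta_1)$.

Let $\cL=\gamma p\Delta+2m\nabla p\cdot\nabla-\partial_t$. Then
\[
\cH(gU_t)=-U_t\cL g,\qquad \cL p=(2m-1)|\nabla p|^2,\qquad \cL r\ge(1-\eps)\cos\theta-2m|\nabla p| .
\]
Using $p/N\le C/K$, we obtain
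\begin{align*}
N\cL\log N&\ge(1-\eps)\cos\theta-2m|\nabla p|+16m^2|\nabla p|^2-\frac CK(1+|\nabla p|^2)\\
&\ge(1-\eps)\cos\theta-\frac14 .
\end{align*}
Since $U_t=w^n\Pi(y/K)$, this and Eq.~\eqref{eq:Psi} give
\[
\frac{r\,\cH(\Psi+KgU_t)}{\mu K\Pi(y/K)}\ge e^{KS}(c\varsigma-Cw)+C_1w^n\times
\begin{cases}1/4,&\theta\le2/5,\\-2,&\theta>2/5.\end{cases}
\]
We check that the right-hand side is positive.
\begin{itemize}
\item If $\theta\le2/5$ and $c\varsigma>C(E+2)$, both terms are positive.
\item If $\theta\le2/5$ and $c\varsigma\le C(E+2)$, then $e^{KS}$ is bounded. The right-hand side is at least $c/5-C'w+C_1w^n/4$, which is positive for all $w\ge0$ once $C_1$ is large. This fixes $C_1$.
\item If $\theta>2/5$, then $\varsigma\ge cK$, and the first term dominates for large $K$.
\end{itemize}

Thus $\varphi=(1-\eps-g)KU_t-U_y-\Psi$ is admissible in $\Gamma$. The part of the wall in $\Gamma$ is dry. On $\{\theta=\theta_1\}$ we have $\Psi\ge KU_t$ and $U_y\ge0$. On the rest of the lateral boundary, \eqref{N3} holds. Hence $\varphi\le0$ in $\Gamma$.

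Where $y\ge2\sigma X_-$, the angle $\theta$ stays a fixed distance below $\theta_1$. Therefore
\begin{equation}\label{eq:flux}
(1-2\eps)K\Pi(p)\le U_y+o(1)K\Pi(y/K)\qquad\text{for }y\ge2\sigma X_- .
\end{equation}

\emph{Step 3. Integration in $y$.} Put $\nu=1+5\eps/2$, so that $\nu>1/(1-2\eps)$. Fix $x$, $t$ and $y_0,y_1\ge0$. Suppose that the inequality in \eqref{eq:flux} holds for $y_0\le y\le1$, and that $U_y\le K\Pi(y_1/K)$ at $y=y_0$. We claim that
\begin{equation}\label{eq:ode}
p\le(\nu y+2y_1)/K\qquad\text{for }y_0\le y\le1 .
\end{equation}

Take $y_2>y_1$ and set $\hat p=(\nu^{1-1/n}y+y_2)/K$. Wherever $U_y\le K\Pi(\hat p)$, Eq.~\eqref{eq:flux} gives $\Pi(p)\le\nu'\Pi(\hat p)$ for a fixed $\nu'<\nu$. By \eqref{N2}, at such points
\[
U_{yy}\le(1+\delta)\Pi'(p)<\nu^{1-1/n}\Pi'(\hat p)=\partial_y\big(K\Pi(\hat p)\big).
\]
The strict inequality $U_y<K\Pi(\hat p)$, which holds at $y_0$, therefore persists. Hence $p\le\nu^{1/n}\hat p$, and letting $y_2\downarrow y_1$ proves \eqref{eq:ode}.

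Now take $y_0=2\sigma X_-$. For $y\le y_0$ we have $p\le\bar p\le Ey_0/K$. Integrating \eqref{N2} from the wall gives
\[
U_y(y_0)\le2y_0\Pi'(Ey_0/K)=K\Pi(E_1y_0/K).
\]
We may thus take $y_1=E_1y_0$, and obtain
\begin{equation}\label{eq:outside}
p\le(\nu y+4E_1\sigma X_-)/K\qquad\text{for }y\ge2\sigma X_- .
\end{equation}

\emph{Step 4. The sector behind the tip.} Let $\alpha=E\sigma/(2K)$. We claim that $p\le\alpha X_-$ in the symmetric sector $\{X\le0,\ |y|\le2\sigma X_-,\ x\ge-1\}$.

On its slanted sides this follows from \eqref{eq:outside} and \eqref{eq:E}. On the side $x=-1$ there are two cases. If $X\le-\eps/2$, then \eqref{N2} gives $p\le3C_0\sigma X_-/K$. Otherwise \eqref{N3} holds on the whole side, and \eqref{eq:ode} with $y_0=y_1=0$ gives $p\le3\sigma X_-/K$. At a positive maximum of $p-\alpha X_-$ away from these sides, Eq.~\eqref{eq:p} would give
\[
(1-\eps)\alpha\le p_t\le|\nabla p|^2=\alpha^2 ,
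\]
which is false for large $K$. This proves the claim.

\emph{Step 5. Conclusion.} Steps 3 and 4 show that $p\le(\nu y+E\sigma X_-/2)/K$ up to time $t_*$. On the closed set \eqref{eq:wet}, which contains all wet points, this is strictly less than $\bar p$. By compactness, \eqref{eq:boot} extends beyond $t_*$ if $t_*<\varrho$. Hence it holds in all of $\mathcal D$.

The free boundary is smooth at the tip and symmetric, so a dry disc touching the tip has its centre on the wall. If $\tilde\rho>\varrho$, the disc $B_{\varrho/4}((\varrho/4,0))$ is therefore dry at time $0$. By \eqref{eq:boot}, $p\le C\varrho/K$ in this disc for $0\le t\le\varrho$. Lemma~\ref{lem:basic}(iii) then gives $\tau(\varrho/4,0)\ge\varrho$, contradicting Eq.~\eqref{eq:tau}.
\end{proof}

\section{Opening of the Wedge}\label{sec:open}
For the converse bound we show that $\sup|U_y|/U_t$ decreases as we approach the tip. The shape of the dry set at these scales is not known in advance. We therefore replace the coordinate $y$ in the barrier by a depth defined through $U$.

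\begin{lemma}[Improvement of the slope]\label{lem:leak}
For every small $\eps>0$ there is $M_*$ such that the following holds for all large $K$. Let $M\ge M_*$ and $r_1e^{M^2}\le1$. If $|U_y|\le MU_t$ in $Q_{r_1e^{M^2}}$, then
\[
|U_y|\le\big(M-e^{-(\pi+C\eps)M/\gamma}\big)U_t\qquad\text{in }Q_{r_1},
\]
where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
Eqs.~\eqref{N1}, \eqref{eq:tau} and \eqref{eq:lin} are invariant under $p\mapsto r_1^{-1}p(r_1\zeta,r_1t)$, so we take $r_1=1$. We work in the part $y\ge0$ of $Q_{e^{M^2}/\Lambda}$, with $\Lambda$ from Lemma~\ref{lem:nondeg}. There, $h=MU_t-U_y$ is a non-negative solution of $\cH h=0$.

\emph{Step 1. Intrinsic coordinates.} Define $z\ge0$ by $U=M^2\Pi_1(z/M)$, and put $q=Mp/z$ in the wet set. For large $M$ we have $|\nabla U|\le(1+\eps)MU_t$. Lemma~\ref{lem:nondeg} gives
\[
q\ge1-2\eps,\qquad z_t=q^n/M\ge1/(2M).
\]
At a wet point where $h\le U_t$, we have $U_y\ge(M-1)U_t$. Inserting this in $|\nabla U|^2\le CUu$ gives $q^{n+1}\le C$. Hence, at such points,
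\begin{equation}\label{eq:touch}
q\le C,\qquad(1-1/M)q^n\le z_y\le q^n,\qquad|z_x|\le C/M .
\end{equation}
Since $U$ is a multiple of $z^{n+1}$ and $\gamma p\Delta U=mU_t$, these points also satisfy
\begin{equation}\label{eq:Hz}
|\cH z|=\big|\gamma z_t-n\gamma p|\nabla z|^2/z\big|\le C/M .
\end{equation}

Now set
\[
X=x-(1+\eps)t+1,\qquad(X,z)=r(\cos\theta,\sin\theta).
\]
For $\delta\le\eps/4$, Eq.~\eqref{eq:tau} gives
\[
2Mz\ge t-\tau\ge t-x-\delta|x|\ge\tfrac12(1+\eps|t|)-2|X| .
\]
Thus the pole of these coordinates is never attained:
\begin{equation}\label{eq:pole}
r\ge(1+\eps|t|)/(8M).
\end{equation}

\emph{Step 2. The barrier.} For $j\ge n$, let
\[
F=\Big(\frac z{r^2}\Big)^je^{\kappa(\theta-\pi)},\qquad\kappa=\frac{1+2\eps}{(1-2\eps)^{2n+2}}\,\frac M\gamma .
\]
We claim that $\cH F\le0$ at wet points where $h\le U_t$, provided $j$ and $M$ are large. The choice of $j$ will not depend on $M$.

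Write $\Phi=\log F$, and let $D$ denote the gradient in $(X,z)$. Direct computation gives
\[
\Phi_X=-\frac{2jX+\kappa z}{r^2},\qquad
|D\Phi|^2=\frac{j^2}{z^2}+\frac{2j\kappa X}{zr^2}+\frac{\kappa^2}{r^2}.
\]
In particular,
\begin{equation}\label{eq:eik}
\frac z\kappa|D\Phi|^2+\Phi_X=\frac{j^2}{\kappa z},\qquad|D\Phi|^2\ge\frac{\kappa^2}{2r^2}-\frac{j^2}{z^2}.
\end{equation}
Moreover, $|D\Phi|\le j/z+\kappa/r$ and $|D^2\Phi|\le C(j/z^2+\kappa/r^2)$. By the chain rule,
\begin{align*}
-\frac{\cH F}F={}&\gamma p\big[(\Phi_X+z_x\Phi_z)^2+z_y^2\Phi_z^2\big]+(1+\eps)\Phi_X\\
&+\gamma p\big[\Phi_{XX}+2z_x\Phi_{Xz}+|\nabla z|^2\Phi_{zz}\big]-\Phi_z\cH z .
\end{align*}
By \eqref{eq:touch} and $p=qz/M$, the first term is, for large $M$, at least
\[
(1-2\eps)^{2n+2}\frac{\gamma z}M|D\Phi|^2=(1+2\eps)\frac z\kappa|D\Phi|^2 .
\]
By \eqref{eq:touch} and \eqref{eq:Hz}, the second line is bounded in absolute value by $C(j/(\kappa z)+1/r)$, with $C$ independent of $j$ and $M$. Using \eqref{eq:eik} and the arithmetic--geometric mean inequality, we obtain
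\begin{align*}
-\frac{\cH F}F&\ge\frac{j^2}{\kappa z}+\frac{\eps\kappa z}{2r^2}-C\Big(\frac j{\kappa z}+\frac1r\Big)\\
&\ge\frac{j^2/2-Cj}{\kappa z}+\frac{\sqrt\eps\,j-C}r .
\end{align*}
We fix $j$ so that both numerators are positive. This proves the claim.

\emph{Step 3. Comparison.} By \eqref{eq:pole}, $F\le z^nr^{-n-j}\le(8M)^{n+j}z^n$, while $U_t\ge c(z/M)^n$. Hence $\eta_0F\le U_t$ for $\eta_0=M^{-j-2n-1}$ and large $M$. Consider
\[
\varphi=\eta_0\big(F-e^{-2\pi\kappa}(1+y)\big)-h .
\]
A point where $\varphi>0$ is wet and satisfies $h<U_t$. By Step 2, $\varphi$ is admissible. On the wall, $h=MU_t$, so $\varphi\le0$.

Since $F\le r^{-j}$, the inequality $\varphi>0$ also forces $r^j(1+y)\le e^{2\pi\kappa}$. Together with \eqref{eq:pole}, this implies $|x|+y+|t|\le e^{CM}$. For large $M$, therefore, $\varphi\le0$ on the rest of the lateral boundary. The maximum principle gives $\varphi\le0$.

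\emph{Step 4. Reaching the free boundary.} At wet points of $Q_2$ we have $|t|\le3M$, and $p\le C$ by \eqref{eq:lin}. Hence $r\le CM$ there. Put $\eta=e^{-(1+\eps)\pi\kappa}$. Where $z\ge1/M$, Step 3 gives, for large $M$,
\[
h\ge\eta_0\big(M^{-4j}e^{-\pi\kappa}-3e^{-2\pi\kappa}\big)\ge\eta U_t .
\]
Where $z<1/M$, either $h\ge U_t$, or \eqref{eq:touch} gives $U_t\le CM^{-2n}$. By symmetry, it follows that
\[
|U_y|-(M-\eta)U_t\le C\eta M^{-2n}\qquad\text{in }Q_2 .
\]
The left-hand side is admissible, since $U_y\ne0$ wherever it is positive. Lemma~\ref{lem:conv}, with radius $1$ and $D=3M$, bounds it by $C\eta M^{-n}U_t$ in $Q_1$. Thus $|U_y|\le(M-\eta/2)U_t$ in $Q_1$ for large $M$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The asymptotics of $\ell$ are given by Eq.~\eqref{eq:ell}. In particular,
\[
K=\frac R{\ell(t_0)}\sim\sqrt{\frac R{2vt_0}} .
\]

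Fix a small $\eps>0$. By \eqref{N1}, $|U_y|\le M_0U_t$ in $Q_1$, with $M_0=(1+\delta)K$. We apply Lemma~\ref{lem:leak} repeatedly, as long as the current bound is at least $M_*$. Each application divides the radius by at most $e^{M_0^2}$, and lowers the bound by at least $e^{-(\pi+C\eps)M_0/\gamma}$. Hence $|U_y|\le M_*U_t$ in $Q_{r_0}$, where
\[
\log(1/r_0)\le2M_0^3\,e^{(\pi+C\eps)M_0/\gamma}.
\]

By \eqref{N1} and \eqref{eq:lin}, Lemma~\ref{lem:reg} applies at the scale $r_0$, with constants independent of $K$. It gives $\tilde\rho\ge c(\eps)r_0$. Its vector $\xi$ satisfies $|\xi_1-1|\le\delta$ by \eqref{N1}, and $\xi_2=0$ by symmetry. Undoing the scaling \eqref{eq:resc}, we find
\[
|\nabla p(\ell(t_0),0,t_0)|\sim V=vK\sim\sqrt{\frac{Rv}{2t_0}} .
\]

Finally, $\rho(t_0)=L\tilde\rho$ and $\log(1/L)=O(\log K)$. Combining the lower bound on $\tilde\rho$ with Lemma~\ref{lem:upper}, we obtain
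\[
\frac{(\pi-2\eps)(1-6\eps)}\gamma\le\liminf_{t_0\downarrow0}\frac1K\log\log\frac1{\rho(t_0)}
\le\limsup_{t_0\downarrow0}\frac1K\log\log\frac1{\rho(t_0)}\le\frac{\pi+C\eps}\gamma .
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
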